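\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\,\mathrm{tr}\,}
\newcommand{\Tr}{\,\mathrm{Tr}\,}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\res}[1]{\left[\!\left[#1\right]\!\right]}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{3cm}
\begin{center}
{\Large\bf One-Loop Divergences to All Orders in Heavy Fermion Fields
and the Renormalization of the Multi-Nucleon Interaction}

\vfill
{\bf Abstract}
\end{center}
\noindent
The master formula for the one-loop divergences of scalars coupled to heavy
fermions is extended from second order to all orders in the fermion fields,
with fermionic contact interactions included. The pinch singularities of
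static propagators are shown to leave the pole at $d=4$ untouched, and the
divergence functional is obtained in closed form. It is used to renormalize
the lowest-order chiral $SU(2)$ Lagrangian of nuclear forces at one loop in
the static limit, for any number of nucleons, pions and external fields.
Known divergences of the two-nucleon potential and magnetic moment are
recovered. The new results include the two-nucleon counterterms with two
axial fields, a single three-nucleon counterterm and the $\beta$-function of
the four-body contact interaction.

\vfill
\end{titlepage}

\section{Introduction}
\label{sec:intro}

The one-loop divergences of chiral perturbation theory can be given once and
for all as a local functional of the fields. This was done for mesons by
Gasser and Leutwyler \cite{GL}. In heavy baryon chiral perturbation theory
\cite{JM}, the corresponding functional of $\cO(p^3)$ is due to Ecker
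\cite{Ecker,EM}, and to M\"uller and Mei\ss ner \cite{MM} for three flavours.
Neufeld \cite{Neufeld} used the super-heat-kernel \cite{NGE} to reduce such
calculations to a master formula for a general system of scalars and heavy
fermions. His formula stops at second order in the fermion fields, and he
listed the quartic terms among the possible extensions. Later work reached
$\cO(p^4)$ \cite{MMS} and included virtual photons \cite{GILMR}, still with a
single nucleon. The master formula for relativistic fermions \cite{BCCKK}
rests on an elliptic operator and does not cover static propagators.

With two or more nucleons \cite{Weinberg}, divergences have been computed
process by process. They are known for the two-nucleon potential
\cite{KBW,EGM}, the electromagnetic current \cite{Pastore,Koelling} and the
axial current \cite{PMR,Baroni,KEM}. The leading loop corrections to the
three-nucleon force need no new coupling \cite{BEKM}, and the four-nucleon
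force has been derived at tree level \cite{E4N}. I am not aware of a
divergence functional for these sectors. One obstacle is that a loop with two
static nucleon lines can be pinched between their poles \cite{Weinberg}, so
that even the locality of its divergence needs an argument.

In this paper I determine the whole one-loop divergence, without any
restriction on the number of fermion fields. The main results are the master
formula (\ref{L0})--(\ref{L4}) and its evaluation for pions and nucleons in
Table~\ref{tab}.

In Sect.~\ref{sec:pole} the pole of the one-loop functional is expressed as a
residue that does not depend on the pinch. Sect.~\ref{sec:master} contains
the master formula and its derivation. The chiral Lagrangian is treated in
Sect.~\ref{sec:nuc}, where I also compare with the literature.
Sect.~\ref{sec:concl} summarizes the results and their limitations. The
residues and the spin--isospin algebra are worked out in the Appendix.

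\section{The Pole of the One-Loop Functional}
\label{sec:pole}

I work in $d$-dimensional Minkowski space, in the frame $v=(1,\vec 0)$. The
indices $i,j,\ldots$ are spatial, always written as lower indices and summed
when repeated. For real bosonic fluctuations $\xi$ and real Grassmann
fluctuations $\theta$, consider
\begin{equation}
\cL^{(2)}=-\tfrac12\,\xi^T(D_\mu D^\mu+Y)\,\xi
+\tfrac i2\,\theta^T\D\,\theta+i\,\theta^T\Gamma\xi~,
\label{fluc}
\end{equation}
where
\begin{equation}
D_\mu=\partial_\mu+X_\mu~,\qquad \D=\partial_0+f~,\qquad
\Gamma=\alpha+\beta_iD_i~.
\end{equation}
The bosonic matrices $X_\mu$ and $f$ are antisymmetric and $Y$ is symmetric,
while $\alpha$ and $\beta_i$ are fermionic. Their dependence on the classical
fields is arbitrary.

The action of \cite{Neufeld} is the special case in which
$\eta=(\theta_1+i\theta_2)/\sqrt2$ and $f$ is complex linear on $\eta$.
Non-derivative contact interactions of the fermions also generate terms
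$\eta\eta$ and $\bar\eta\bar\eta$. In the real form these are just further
components of $f$. The absence of a term $\beta_0D_0$ in $\Gamma$, which was
assumed in \cite{Neufeld}, is no restriction either. The shift
$\theta\to\theta-\beta_0\xi$ removes such a term. It changes $\alpha$ and
adds terms quadratic in $\xi$ with at most one derivative, which are absorbed
in $X_\mu$ and $Y$.

The determinant of $\D$ does not contribute in dimensional regularization,
since its loop integrands are independent of the spatial loop momentum. The
superdeterminant of (\ref{fluc}) therefore gives, up to a constant,
\begin{equation}
W_{L=1}=\frac i2\Tr\ln(D^2+Y)-\frac i2\sum_{n\ge1}\frac{(-1)^n}{n}
\Tr(\Delta\Sigma)^n
\label{W}
\end{equation}
with
\begin{equation}
\Delta=(D^2+Y)^{-1}~,\qquad
\Sigma=-i\,(\alpha^T-D_i\beta_i^T)\,\D^{-1}(\alpha+\beta_jD_j)~.
\label{Sigma}
\end{equation}

Let us expand (\ref{W}) in the background fields, keeping a boson mass $M$ as
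infrared regulator. With loop momentum $k$ and $\omega=k_0$, each graph is an
integral of
\begin{equation}
P(k)\prod_a\frac1{(k+p_a)^2-M^2+i\epsilon}\,
\prod_b\frac1{\omega+E_b\pm i\epsilon}~,
\label{graph}
\end{equation}
where $P$ is a polynomial and $p_a$, $E_b$ are external momenta and energies.
Both signs of $i\epsilon$ can occur in the same graph, and this is the origin
of the pinch. I keep $\epsilon$ finite until the pole has been extracted.

No vertex grows faster than $\omega$, so (\ref{graph}) falls at least like
$\omega^{-2}$. (The one exception is the tadpole linear in $X_0$, which
vanishes because $\tr X_0=0$.) The region $|\vec k|<\Lambda$ is thus regular
at $d=4$. For $|\vec k|>\Lambda$, with $\Lambda$ much larger than all other
scales, I close the $\omega$-contour in the upper half-plane. It encloses two
well separated groups of poles.

The first group consists of the static poles with $-i\epsilon$. Their
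residues are rational in $\vec k$, with denominators
$(\vec k+\vec p_a)^2+\mathrm{const}$. The expansion at large $|\vec k|$
contains only terms $k_{i_1}\cdots k_{i_r}/(\vec k^2)^N$. A pole at $d-1=3$
requires $r-2N=-3$. But then $r$ is odd and the angular integral vanishes.
Hence these residues, which contain all pinch singularities, have no pole at
$d=4$. For iterated one-pion exchange this finiteness was noted in
\cite{KBW}. The separation of the two groups is the familiar one between
potential and soft momenta \cite{BS}.

The second group consists of the boson poles near $\omega=-|\vec k|$. Their
contribution is an integral over the circle
$\big|\omega+|\vec k|\big|=|\vec k|/2$. On this circle both $|\omega|$ and
$|k^2|^{1/2}$ are of order $|\vec k|$. The Taylor series of (\ref{graph}) in
$p_a$, $E_b$, $M$ and $\epsilon$ therefore converges uniformly, and the limit
$\epsilon\to0$ can be taken. Only the term $h(k)$ that is homogeneous of
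degree $-4$ produces a pole in the radial integral, namely
\begin{equation}
-\frac{i\res h}{8\pi^2(d-4)}~,\qquad
\res h:=4\int_{|\vec k|=1}\frac{d\Omega}{4\pi}\,
\mathop{\rm Res}_{\omega=-1}h(\omega,\vec k)~.
\label{residue}
\end{equation}
The normalization is $\res{(k^2)^{-2}}=1$.

It follows that the divergence is local and independent of the boundary
conditions in $\D^{-1}$, and that it can be computed from the formal
derivative expansion of (\ref{W}). The functional $\res\cdot$ is an analogue
of the non-commutative residue \cite{Wodzicki}. It annihilates total
$k$-derivatives. For $\partial/\partial\omega$ this is obvious. For
$\partial/\partial k_i$ it follows from Gauss' theorem, because a vector
field of degree $-2$ has the same flux through all spheres around the origin.
In particular, the routing of the loop momentum is irrelevant.

Each factor $\Delta\Sigma$ has degree $-1$ or lower in $k$, so the terms of
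(\ref{W}) with $n>4$ have no pole:
\begin{equation}
W_{L=1}^{\rm div}=-\frac1{16\pi^2(d-4)}\int d^4x\,L~,\qquad
L=\sum_{n=0}^4L_n~.
\label{Wdiv}
\end{equation}
Here $L_0$ comes from the first term of (\ref{W}). For $n\ge1$,
$L_n=(-1)^n\res{t_n}/n$, where $t_n$ is the part of degree $-4$ in the
integrand of $\Tr(\Delta\Sigma)^n$.

\section{Master Formula for Scalars and Heavy Fermions}
\label{sec:master}

The result is built from matrices that carry only bosonic indices. On these,
$\nabla_\mu=[D_\mu,\,\cdot\,]$, and $X_{\mu\nu}=[D_\mu,D_\nu]$. For
$a,b\in\{\alpha,\beta_i\}$ I set $\nabla_0a=\partial_0a+fa-aX_0$ and
\begin{equation}
(a|b)=-i\,a^Tb~,\qquad
(a|b)_m=2^{-m}\sum_{l=0}^m(-1)^l\binom ml(\nabla_0^{m-l}a|\nabla_0^lb)~.
\end{equation}
Let $S^{(m)}_{ij}$ and $T^{(m)}_{ij}$ be the parts of $(\beta_i|\beta_j)_m$
that are symmetric and antisymmetric in $i,j$. The superscript is dropped for
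$m=0$. Further building blocks are
\begin{align}
R_i&=(\beta_i|\alpha)+(\alpha|\beta_i)~,\qquad
V_i=(\beta_i|\alpha)-(\alpha|\beta_i)+\nabla_jT_{ji}~,\nonumber\\
Z&=(\alpha|\alpha)-\tfrac12\nabla_iR_i+\tfrac14\nabla_i\nabla_jS_{ij}
-\tfrac14(X_{ij}T_{ij}+T_{ij}X_{ij})~.
\label{blocks}
\end{align}
The symbol $\delta_{i_1\ldots i_{2p}}$ is the sum of the $(2p-1)!!$ distinct
products of Kronecker deltas, and a circle denotes complete contraction with
it:
\begin{equation}
A\circ B=\delta_{ijkl}A_{ij}B_{kl}~,\qquad
A\circ B\circ C=\delta_{ijklmn}A_{ij}B_{kl}C_{mn}~,\qquad\ldots
\end{equation}
With this notation, the complete divergence (\ref{Wdiv}) is given by
\begin{align}
L_0&=\tr\Big\{\tfrac1{12}X_{\mu\nu}X^{\mu\nu}+\tfrac12Y^2\Big\}~,
\label{L0}\\[4pt]
L_1&=\tr\Big\{2(\alpha|\alpha)_1-\tfrac23S^{(3)}_{ii}-YS^{(1)}_{ii}
+R_iX_{i0}-T^{(1)}_{ij}X_{ij}\nonumber\\
&\qquad\quad+\tfrac16S_{ii}\nabla_jX_{j0}+\tfrac13S_{ij}\nabla_iX_{j0}\Big\}~,
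\label{L1}\\[4pt]
L_2&=\tr\Big\{\tfrac13S\circ S^{(2)}+\tfrac16S^{(1)}\circ S^{(1)}
+\tfrac12V_iV_i-S_{ii}Z+\tfrac14Y\,S\circ S+\tfrac12X_{ij}S_{il}S_{jl}
\nonumber\\
&\qquad\quad-\tfrac1{12}\nabla_0S\circ\nabla_0S
+\tfrac1{16}\nabla_mS\circ\nabla_mS
-\tfrac1{48}\delta_{ijklmn}\nabla_mS_{ij}\nabla_nS_{kl}\Big\}~,
\label{L2}\\[4pt]
L_3&=-\tfrac1{12}\tr S\circ S\circ S^{(1)}~,\label{L3}\\[4pt]
L_4&=\tfrac1{288}\tr S\circ S\circ S\circ S~.\label{L4}
\end{align}

The first two terms are known. $L_0$ is 't~Hooft's formula \cite{tHooft}.
$L_1$ is the bilinear formula of Sect.~3 of \cite{Neufeld}, which for real
$f$ and $\bar\Gamma=\Gamma^T$ gives the pole of $i\Tr\Delta\Sigma$. I have
halved it and used $(a|b)^T=-(b|a)$ and partial integration. It remains to
derive $L_2$, $L_3$ and $L_4$.

For this purpose I use gauge-covariant Weyl symbols (see \cite{Konschelle}
and references therein). The kernel of an operator between $x+r/2$ and
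$x-r/2$ is parallel transported to $x$ along straight lines and integrated
with $\int d^dr\,e^{ik\cdot r}$. The symbol of $iD_\mu$ is $k_\mu$. With
$a^\mu=\partial a/\partial k_\mu$, the symbol of a product is
\begin{align}
a\star b&=ab+\tfrac i2\,(a^\mu\nabla_\mu b-\nabla_\mu a\,b^\mu)
-\tfrac18\,(a^{\mu\nu}\nabla_\mu\nabla_\nu b
-2\nabla_\nu a^\mu\nabla_\mu b^\nu+\nabla_\mu\nabla_\nu a\,b^{\mu\nu})
\nonumber\\
&\quad-\tfrac18\,(X_{\mu\nu}a^\mu b^\nu+2a^\mu X_{\mu\nu}b^\nu
+a^\mu b^\nu X_{\mu\nu})+\ldots
\label{star}
\end{align}
The last line is the holonomy of the triangle spanned by the three arguments
of the two kernels. Transport to $x$ cuts it into three pieces with areas in
the ratio $1:2:1$, and the normalization follows from
$[iD_\mu,iD_\nu]=-X_{\mu\nu}$. In the trace of two operators the transporters
cancel, so that one star may be omitted under the trace.

Let us first find the symbol of $\Sigma$. By Sect.~\ref{sec:pole} we may take
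$\D^{-1}$ retarded. Taylor expansion in $r^0$ then shows that
$-ia^T\D^{-1}b$ has the symbol
\begin{equation}
\sum_{m\ge0}(i/\omega)^{m+1}(a|b)_m~.
\label{kernel}
\end{equation}
The spatial derivatives in (\ref{Sigma}) are attached with (\ref{star}). If
$a_{ij}$ depends on $k$ only through $\omega$ and has symmetric and
antisymmetric parts $a^\pm_{ij}$, then
\begin{equation}
k_i\star a_{ij}\star k_j=k_ik_ja^+_{ij}+ik_j\nabla_ia^-_{ij}
+\tfrac14\nabla_i\nabla_ja^+_{ij}
-\tfrac14(X_{ij}a^-_{ij}+a^-_{ij}X_{ij})+\ldots
\end{equation}
The omitted terms of second order contain $X_{0j}$ and are linear in $k_i$.
Adding the terms with $\alpha$, and writing $\Sigma_m$ for the part of degree
$2-m$, one obtains
\begin{align}
\Sigma_1&=\frac i\omega S_{ij}k_ik_j~,\qquad
\Sigma_2=-\frac1{\omega^2}S^{(1)}_{ij}k_ik_j-\frac1\omega V_ik_i~,\nonumber\\
\Sigma_3&=-\frac i{\omega^3}S^{(2)}_{ij}k_ik_j+\frac i\omega Z
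+(\text{odd in }\vec k)~.
\label{symbols}
\end{align}
The odd part of $\Sigma_3$ only multiplies $\Sigma_1$ and drops out of the
angular integral.

To the required order, the symbol of $\Delta$ is $\Delta_0-\Delta_0^2Y$ with
$\Delta_0=-1/k^2$. Hence
\begin{align}
\Delta\star\Sigma&=\Delta_0\Sigma+\tfrac i2\Delta_0^\mu\nabla_\mu\Sigma
-\tfrac18\Delta_0^{\mu\nu}\nabla_\mu\nabla_\nu\Sigma\nonumber\\
&\quad-\tfrac18\Delta_0^\mu(3X_{\mu\nu}\Sigma^\nu+\Sigma^\nu X_{\mu\nu})
-\Delta_0^2Y\Sigma+\ldots
\label{DS}
\end{align}
Now $t_2$ is contained in the trace of the ordinary square of (\ref{DS}). The
term with one $\nabla$ is a total derivative. Those with two combine into
$\frac14(\Delta_0\Delta_0^{\mu\nu}-\Delta_0^\mu\Delta_0^\nu)
\tr\nabla_\mu\Sigma\nabla_\nu\Sigma$. In the term with the field strength I
write $3\Sigma^\nu\Sigma+\Sigma\Sigma^\nu=2(\Sigma^2)^\nu+[\Sigma^\nu,\Sigma]$.
The first part vanishes after partial integration in $k$, because
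$X_{\mu\nu}$ is antisymmetric. For $t_3$ the first order of (\ref{star}) is
sufficient, and for $t_4$ the zeroth. The terms of $t_3$ with $\Delta_0^\mu$
either cancel under the trace or are total derivatives. Altogether,
\begin{align}
t_2&=\tr\bigg\{\frac{2\Sigma_1\Sigma_3+\Sigma_2^2}{(k^2)^2}
+\frac{2Y\Sigma_1^2}{(k^2)^3}
+\frac{k^\mu X_{\mu\nu}[\Sigma_1^\nu,\Sigma_1]}{2(k^2)^3}\nonumber\\
&\qquad\quad+\bigg(\frac{k^\mu k^\nu}{(k^2)^4}
-\frac{g^{\mu\nu}}{2(k^2)^3}\bigg)
\nabla_\mu\Sigma_1\nabla_\nu\Sigma_1\bigg\}~,\nonumber\\
t_3&=-\frac1{(k^2)^3}\tr\Big\{3\Sigma_1^2\Sigma_2
+\tfrac i2\Sigma_1[\Sigma_1^\mu,\nabla_\mu\Sigma_1]\Big\}~,\qquad
t_4=\frac{\tr\Sigma_1^4}{(k^2)^4}~.
\label{tn}
\end{align}
These expressions hold for any symbols $\Sigma_m$ of degree $2-m$.

I finally insert (\ref{symbols}). Since $\partial\Sigma_1/\partial\omega$ is
proportional to $\Sigma_1$, only spatial $k$-derivatives can contribute to the
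two commutators. The one in $t_3$ is then odd in $\vec k$ and drops out. The
one in $t_2$ gives
$-\frac14\delta_{ilmn}\tr X_{ij}[S_{jl},S_{mn}]=\tr X_{ij}S_{il}S_{jl}$. All
other terms are read off from the residues (\ref{restable}). This proves
(\ref{L2})--(\ref{L4}).

The non-abelian terms can be tested without (\ref{star}). For constant
matrices $X_1$, $X_2$, $S_{13}$ and $S_{23}$, the logarithm of $D^2+\Sigma$
can be expanded directly in momentum space. The trace of the product of the
four matrices appears in $L$ with coefficient $2/3$ for the two cyclic orders
in which $X_1$ is opposite to $S_{13}$, and with $-1/3$ for the other four.
The same numbers follow from (\ref{L2}).

\section{Renormalization of the Multi-Nucleon Interaction}
\label{sec:nuc}

The lowest-order Lagrangian of pions and static nucleons is
\cite{GL,JM,Weinberg}
\begin{equation}
\cL=\frac{F^2}4\langle u_\mu u^\mu+\chi_+\rangle
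+\bar N\Big(i\nabla_0+\frac g2\sigma_iu_i\Big)N
-\frac{C_S}2(\bar NN)^2-\frac{C_T}2(\bar N\sigma_iN)^2~,
\label{Lag}
\end{equation}
where $g=g_A$ and $\langle\ldots\rangle$ is the flavour trace. The fields
$u_\mu$, $\chi_+$ and the connection $\Gamma_\mu$ in $\nabla_\mu$ are defined
as in \cite{Neufeld}. They contain the pions and the external vector,
axial-vector, scalar and pseudoscalar fields. I introduce
\begin{equation}
(n,\ s_i,\ \rho^a,\ J_i^a)=F^{-2}\,\bar N\,(1,\ \sigma_i,\ \tau^a,\
\sigma_i\tau^a)\,N~,\qquad c=F^2C_T~,\qquad M^2=\tfrac14\langle\chi_+\rangle~.
\end{equation}
In these variables the one-loop functional does not depend on $F$, and I set
$F=1$ in the calculation.

From now on $u_\mu$ denotes the isovector in $u_\mu=u_\mu^a\tau^a$. The
curvature of $\Gamma_\mu$ is written as $-\frac i2A^a_{\mu\nu}\tau^a$. Dots
and crosses between isovectors refer to isospin, and $\hat y$ is the matrix
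with $\hat y\xi=y\times\xi$. An overdot stands for $\nabla_0$. Brackets around
indices denote (anti-)symmetrization with unit weight. I also use
$w^{ab}=u_i^{(a}J_i^{b)}$ and $w=u_i\cdot J_i$.

The fluctuation Lagrangian for $C_S=C_T=0$ is given in \cite{Neufeld}. The
contact terms change only $f$. Take $X_\mu$ to be $\Gamma_\mu$ in the adjoint
representation, so that $X_{\mu\nu}=\hat A_{\mu\nu}$. Then $Y=Y_\pi+Y_N$ with
\begin{equation}
Y_\pi^{ab}=(M^2+u_\mu\cdot u^\mu)\delta^{ab}-u_\mu^au^{\mu b}~,\qquad
Y_N^{ab}=\frac g2\,(w\delta^{ab}-w^{ab})~.
\end{equation}
The vertex $\Gamma$ arises from the nucleon fluctuation in the coupling
\begin{equation}
\tfrac12(u_0\times\rho)\cdot\xi-\tfrac g2\,J_i\cdot D_i\xi~.
\label{linear}
\end{equation}
There is also the Weinberg--Tomozawa term $(D_0\xi)^TG\xi$ with
$G=-\hat\rho/4$. It can be absorbed by
\begin{equation}
X_0\to X_0+G~,\qquad Y\to Y-G^2~.
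\label{absorb}
\end{equation}
It is shorter, however, to add its symbol $-2i\omega G$ to $\Sigma_1$ in
(\ref{tn}). I do this and keep (\ref{absorb}) for a check. The term linear in
$G$ is the variation of $L_0$ under $X_0\to X_0+G$, which adds
$\frac16\rho\cdot\nabla_jA_{j0}$ to $L_1$.

I take the nucleon background on shell. Terms proportional to its equation of
motion can be removed by a field redefinition. The pion equation of motion is
not used. The building blocks are then Poisson brackets in the sense of
Grassmann mechanics \cite{BM}. To see this, associate with an even function
$\Phi(\bar N,N)$ the vector field $a_\Phi=-i\,\partial\Phi/\partial\bar N$,
written in real components. Then
\begin{equation}
(a_\Phi|a_\Psi)=\{\Phi,\Psi\}~,\qquad
\{\bar NON,\bar NO'N\}=-i\bar N[O,O']N~.
\end{equation}
By (\ref{linear}), $\alpha$ and $\beta_i$ are the vector fields of
$\frac12u_0\times\rho$ and $-\frac g2J_i$. The operator $\D$ is the
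linearized equation of motion, so it acts on vector fields as the Lie
derivative along the Hamiltonian flow:
\begin{equation}
\nabla_0a_\Phi=a_{\dot\Phi}~,\qquad
\dot\Phi=\nabla_0\Phi\big|_{\rm explicit}+\{\Phi,H\}~,\qquad
H=-\tfrac g2w+\tfrac12C_Sn^2+\tfrac c2s^2~.
\end{equation}
Since $n$ has vanishing bracket with every bilinear, the divergences do not
depend on $C_S$. The same holds for the isoscalar vector field.

The non-vanishing elementary brackets are
\begin{gather}
\{\rho^a,\rho^b\}=2\ve^{abc}\rho^c~,\quad
\{\rho^a,J_i^b\}=2\ve^{abc}J_i^c~,\quad
\{s_i,s_j\}=2\ve_{ijk}s_k~,\quad
\{s_i,J_j^a\}=2\ve_{ijk}J_k^a~,\nonumber\\
\{J_i^a,J_j^b\}=2\delta_{ij}\ve^{abc}\rho^c+2\delta^{ab}\ve_{ijk}s_k~.
\label{su4}
\end{gather}
They give
\begin{gather}
S_{ij}=-\tfrac{g^2}2\delta_{ij}\hat\rho~,\quad
T_{ij}=\tfrac{g^2}2\ve_{ijk}s_k~,\quad
(\alpha|\alpha)=-\tfrac12(u_0\cdot\rho)\,\hat u_0~,\quad
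R_i=\tfrac g2\,\widehat{u_0\times J_i}~,\nonumber\\
V_i^{ab}=\Big(g\,u_0\cdot J_i-\tfrac{g^2}2(\mathrm{curl}\,s)_i\Big)\delta^{ab}
-g\,u_0^{(a}J_i^{b)}~.
\label{nucblocks}
\end{gather}
The blocks with time derivatives are computed in the Appendix. Including $G$,
the leading symbol is a single matrix times a scalar function,
\begin{equation}
\Sigma_1=\frac i2\Big(\omega-\frac{g^2\vec k^2}\omega\Big)\hat\rho~.
\end{equation}
The commutators in (\ref{tn}) therefore do not contribute, and
(\ref{resgen}) leads to
\begin{align}
L_2&=\tfrac16(3-5g^2)\tr\hat\rho S^{(2)}_{ii}-\tfrac12(1-3g^2)\tr\hat\rho Z
+\tfrac16\tr S^{(1)}\circ S^{(1)}+\tfrac12\tr V_iV_i\nonumber\\
&\quad-\tfrac18g^2(1-5g^2)\,\dot\rho^2
+\tfrac1{48}(1+4g^2-5g^4)(\nabla_i\rho)^2
-\tfrac1{16}(1+6g^2-15g^4)\tr Y\hat\rho^2~,\nonumber\\
L_3&=-\tfrac1{48}(3-30g^2+35g^4)\tr\hat\rho^2S^{(1)}_{ii}~,\nonumber\\
L_4&=\tfrac1{256}(1+4g^2+30g^4-140g^6+105g^8)(\rho^2)^2~.
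\label{nucL}
\end{align}
Further multi-nucleon terms come from $L_0+L_1$, through
\begin{equation}
\tfrac12\tr Y_N^2-\tr YS^{(1)}_{ii}-\tfrac23\tr S^{(3)}_{ii}~.
\label{nucL01}
\end{equation}

Inserting the traces (\ref{traces}), I obtain
\begin{equation}
L=L_\pi+L_{\pi N}+\sum_{k=1}^{17}b_kO_k~,
\label{final}
\end{equation}
with the operators $O_k$ and coefficients $b_k$ of Table~\ref{tab}. The
mesonic part $L_\pi$ is (\ref{L0}) with $Y=Y_\pi$ \cite{GL}. The one-nucleon
part is the on-shell form of the result of \cite{Ecker,EM,Neufeld}. I write
it out because a partial integration in time would move terms proportional to
$c$ between it and the table:
\begin{align}
L_{\pi N}&=g(1+2g^2)M^2w+\tfrac g2(1+3g^2)(u_\mu\cdot u^\mu)\,w
+\tfrac g2(1-g^2)(u_\mu\cdot u_i)(u^\mu\cdot J_i)\nonumber\\
&\quad-(u_0\times\dot u_0)\cdot\rho
-g\big[u_0^2\,w+(u_0\cdot u_i)(u_0\cdot J_i)\big]\nonumber\\
&\quad-\tfrac13g^4\big[(u_i\times\dot u_i)\cdot\rho
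+\ve_{ijk}(u_i\cdot\dot u_j)s_k\big]
+\tfrac23g^5\big[(u_i\cdot u_j)(u_i\cdot J_j)-3(u_i\cdot u_i)\,w\big]
\nonumber\\
&\quad-g\,(u_0\times J_i)\cdot A_{i0}+g^3(u_i\times J_j)\cdot A_{ij}
+\tfrac16(1+5g^2)\,\rho\cdot\nabla_jA_{j0}~.
\label{LpiN}
\end{align}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|r|l|l|}
\hline
$k$&$O_k$&$b_k$\\ \hline
1&$\nabla_i\rho\cdot\nabla_i\rho$&$\frac1{48}(1+10g^2-23g^4)$\\
2&$(\mathrm{curl}\,s)^2$&$\frac38g^4$\\
3&$M^2\rho^2$&$\frac18(1+6g^2-15g^4)+3cg^2$\\
4&$M^2s^2$&$-3cg^2$\\
5&$\ve_{ijk}s_k\,\rho\cdot A_{ij}$&$-\frac14g^2(1-3g^2)$\\
6&$\nabla_i\rho\cdot(u_0\times J_i)$&$\frac14g(1-3g^2)$\\
7&$(\mathrm{curl}\,s)_i\,u_0\cdot J_i$&$-g^3$\\
8&$(u_0\cdot\rho)^2$&$-\frac1{16}(7+6g^2+15g^4)+6cg^2$\\
9&$u_0^2\,\rho^2$&$\frac1{16}(1+30g^2-15g^4)$\\
10&$u_0^2\,s^2$&$\frac34g^2-2cg^2$\\
11&$(u_i\cdot\rho)(u_i\cdot\rho)$&
$-\frac1{16}(1+9g^2+11g^4-25g^6)-2cg^2(3+4g^2)$\\
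12&$s_is_j\,u_i\cdot u_j$&$-\frac1{24}g^2(9-18g^2+74g^4)+8cg^4$\\
13&$\ve_{ijk}s_k\,(u_i\times u_j)\cdot\rho$&$-\frac1{48}g^2(3+30g^2+65g^4)$\\
14&$(u_i\cdot u_i)\,\rho^2$&$-\frac1{48}(3+12g^2-57g^4-20g^6)+\frac83cg^4$\\
15&$(u_i\cdot u_i)\,s^2$&
$\frac3{16}g^2(1-2g^2+9g^4)+\frac23cg^2(3-4g^2)$\\ \hline
16&$n^2\,u_i\cdot J_i$&
$\frac1{16}g(1-g^2)(1+10g^2-35g^4)+\frac23cg^3(33-35g^2)
+\frac{256}3c^2g^3$\\ \hline
17&$n^4$&$\frac5{256}(1-g^2)(1+5g^2+35g^4-105g^6)$\\
&&$\quad-\frac34cg^2(3-30g^2+35g^4)-4c^2g^2(6-25g^2)$\\ \hline
\end{tabular}
\caption{The one-loop divergences of (\ref{Lag}) with four, six and eight
nucleon fields.}
\label{tab}
\end{table}

The multi-nucleon divergences are cancelled by the counterterm Lagrangian
$\sum_ke_kO_k$ with
\begin{equation}
e_k=\mu^{d-4}\Big[e_k^r(\mu)+\frac{b_k}{16\pi^2(d-4)}\Big]~,\qquad
\mu\frac{de_k^r}{d\mu}=-\frac{b_k}{16\pi^2}~.
\end{equation}
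There is just one three-nucleon counterterm. It contains at least one pion or
axial field, in accordance with the absence of new couplings in the leading
loop corrections to the three-nucleon force \cite{BEKM}. The four-body contact
interaction $e_{17}(\bar NN)^4/F^8$, on the other hand, is renormalized at
one loop. For $g=1.27$,
\begin{equation}
b_{17}\approx4.08-55.2\,c+221\,c^2~.
\end{equation}
This is positive for every real $c$, so no value of $C_T$ removes the
divergence.

Several entries of the table can be compared with diagrammatic calculations.
At $c=0$, the operators $O_1$, $O_2$, $O_3$ give the following poles in the
isovector central, tensor and spin--spin amplitudes at momentum transfer $q$:
\begin{align}
W_C&=\frac{6M^2(15g^4-6g^2-1)+q^2(23g^4-10g^2-1)}{384\pi^2F^4(d-4)}~,
\nonumber\\
V_T&=-\frac{V_S}{q^2}=\frac{3g^4}{64\pi^2F^4(d-4)}~.
\end{align}
The residues are the coefficients of $\ln(m_\pi/\lambda)$ in Eqs.~(14) and
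(15) of \cite{KBW}. The terms of $b_3$ and $b_4$ linear in $c$ correspond to
the potential
\begin{equation}
\frac{g^2C_TM^2}{4\pi^2F^2(d-4)}\,(\tau_1\cdot\tau_2-3)\,
\vec\sigma_1\cdot\vec\sigma_2~.
\end{equation}
This is the pole of the loop correction to the contact interaction found by
Epelbaum et al., as quoted in Sect.~II\,A of \cite{Pastore}. In a magnetic
field, $O_5$ gives the two-body magnetic moment
\begin{equation}
\frac{e\,g^2(1-3g^2)}{32\pi^2F^4(d-4)}\,
(\tau_2^3\,\vec\sigma_1+\tau_1^3\,\vec\sigma_2)~.
\end{equation}
It agrees with the sum of the spin-dependent terms in Eqs.~(3.21)--(3.25) of
\cite{Pastore}, where $F_\pi=2F$. The operators $O_6$ and $O_7$ contribute to
the axial charge, whose renormalization was studied in \cite{PMR,Baroni,KEM}.
I have not translated those results into the present basis. To my knowledge,
$b_8,\ldots,b_{17}$ are new.

An internal check connects all five parts of the master formula. Take
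$c=u_\mu=0$ and constant nucleon fields, and treat the Weinberg--Tomozawa
term by (\ref{absorb}). Then $S^{(m)}=G^mS$, and (\ref{L0})--(\ref{L4}) give
$(\rho^2)^2/256$ times $1$, $4g^2$, $30g^4$, $-140g^6$ and $105g^8$,
respectively. Their sum is the last line of (\ref{nucL}), which was obtained
from $t_4$ alone.

\section{Conclusions}
\label{sec:concl}

I have determined the one-loop divergences of the system (\ref{fluc}) of
scalars and heavy fermions to all orders in the fermion fields. The
derivation rests on the following points:
\begin{itemize}
\item In real variables, fermionic contact interactions are part of the
connection along the world line.
\item The pinched part of a loop is a three-dimensional integral without a
logarithmic divergence. The pole is a residue on the boson mass shell.
\item At most four fermion lines occur in a divergent loop. Beyond the known
bilinear term, the covariant star product is needed only to second order.
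\item On shell, the building blocks are iterated Poisson brackets of fermion
bilinears.
\end{itemize}
For the Lagrangian (\ref{Lag}), this completes the one-loop renormalization in
all sectors of baryon number. The master formula applies without change to
three flavours, where only the algebra (\ref{su4}) and the Fierz relations
have to be replaced.

The scope of the result should be kept in mind:
\begin{itemize}
\item It refers to dimensional regularization and the static limit. Ladder
graphs with two or more loops generate additional divergences that are
enhanced by the nucleon mass. They affect some of the same operators
\cite{KSW,BG,CDDR} and are not included here.
\item The $b_k$ belong to couplings in the Lagrangian. Their translation into
nuclear potentials and currents depends on the unitary transformation used to
define the latter.
\item The coefficients $b_8,\ldots,b_{17}$ have not been compared with a
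separate calculation of Feynman diagrams.
\end{itemize}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

I begin with the residues. For $n=p+q+2$, the angular average and the
substitution $y=\omega^2$ in (\ref{residue}) give
\begin{equation}
\res{\frac{k_{i_1}\cdots k_{i_{2p}}\,\omega^{2q}}{(k^2)^n}}
=r_{pq}\,\delta_{i_1\ldots i_{2p}}~,\qquad
r_{pq}=-\frac2{(2p+1)!!}\binom{q-\frac12}{n-1}~.
\label{resgen}
\end{equation}
The values needed in Sect.~\ref{sec:master} are
\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
(p,q)&(1,-1)&(2,0)&(2,-1)&(2,-2)&(3,-1)&(3,-2)&(4,-2)\\ \hline
r_{pq}&1&\frac1{24}&-\frac14&\frac13&\frac1{24}&-\frac1{12}&\frac1{72}
\end{array}
\label{restable}
\end{equation}

Next come the Fierz relations. A product of two bilinears acts on the
antisymmetric two-nucleon states, which have spin and isospin $(1,0)$ or
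$(0,1)$. On these states the product of the spin and isospin exchange
operators is $-1$, and either $\vec\sigma_1+\vec\sigma_2$ or $\tau_1+\tau_2$
vanishes. This implies
\begin{gather}
s^2+\rho^2=-2n^2~,\quad s_i\rho^a=-nJ_i^a~,\quad s_iJ_i^a=-3n\rho^a~,\quad
\rho\cdot J_i=-3ns_i~,\nonumber\\
J_i^aJ_j^b=-\delta^{ab}s_is_j-\delta_{ij}\rho^a\rho^b
-\delta_{ij}\delta^{ab}n^2-\ve_{ijk}\ve^{abc}s_k\rho^c~.
\label{F4}
\end{gather}
The antisymmetric three-nucleon states form a single multiplet
$(\frac12,\frac12)$. Thus $s^2J_i^a$ and $\rho^2J_i^a$ are multiples of
$n^2J_i^a$, and they are equal by the symmetry between spin and isospin. The
same argument applies to $s^2n$ and $\rho^2n$. Together with (\ref{F4}),
\begin{gather}
s^2n=\rho^2n=-n^3~,\qquad s^2J_i^a=\rho^2J_i^a=-n^2J_i^a~,\qquad
s_is_jJ_j^a=\rho^a\,\rho\cdot J_i=3n^2J_i^a~,\nonumber\\
s^2\rho^2=-3n^4~,\qquad (s^2)^2=(\rho^2)^2=5n^4~.
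\label{F6}
\end{gather}

To treat the time derivatives, define
\begin{align}
B_i[u]&=-g\,(u_i\times\rho+\ve_{ijk}u_js_k)~,\qquad
E_i=\ve_{ijk}s_jJ_k=-\rho\times J_i~,\nonumber\\
Q_i&=2u_j(u_i\cdot J_j)-(u_i\cdot u_j)J_j-u_j(u_j\cdot J_i)~,\nonumber\\
K_{ij}^{ab}&=2\delta_{ij}\rho^a\rho^b-2\delta^{ab}s_is_j
+\delta_{ij}\delta^{ab}(s^2-\rho^2)~,\qquad (Ku)_i^a=K_{ij}^{ab}u_j^b~,
\end{align}
and write $B=B[u]$. From (\ref{su4}) and (\ref{F4}),
\begin{align}
\{B_i^a,J_j^b\}&=-2g\,\big(\delta^{ab}u_i\cdot J_j+\delta_{ij}u_k^aJ_k^b
-u_i^bJ_j^a-u_j^aJ_i^b\big)~,\nonumber\\
\{E_i^a,J_j^b\}&=2K_{ij}^{ab}~.
\label{BJ}
\end{align}
The derivation $\frac14\{\,\cdot\,,s^2\}$ annihilates $s$ and $\rho$. It maps
$J$ to $E$ and, by (\ref{F6}), $E$ to $4n^2J$. Applying it twice to the last
line of (\ref{su4}) shows that $\{E_i^a,E_j^b\}=-4n^2\{J_i^a,J_j^b\}$. The
equations of motion become
\begin{gather}
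\dot\rho=-g\,u_i\times J_i~,\qquad \dot J=B+2cE~,\qquad
\dot E=-gKu+8cn^2J~,\nonumber\\
\ddot J=B[\dot u]+g^2Q-2cg\,Ku+16c^2n^2J~.
\label{eom}
\end{gather}
The blocks with one time derivative are therefore
\begin{align}
S^{(1)ab}_{ij}&=-\tfrac12g^3\,U_{ij}^{ab}+cg^2K_{ij}^{ab}~,\qquad
U_{ij}^{ab}=\delta^{ab}u_{(i}\cdot J_{j)}+\delta_{ij}w^{ab}
-2u_{(i}^{(a}J_{j)}^{b)}~,\nonumber\\
T^{(1)ab}_{ij}&=-g^3\,u_{[i}^{[a}J_{j]}^{b]}~,
\end{align}
while $2\tr(\alpha|\alpha)_1$ is the second line of (\ref{LpiN}). Up to total
derivatives, indicated by $\simeq$, the higher blocks enter through
\begin{align}
\tr\hat\rho S^{(2)}_{ii}&\simeq-\tfrac14g^2(3\dot\rho^2+\Omega)~,&
\Omega&=\ve^{abc}\rho^c\{\dot J_i^a,\dot J_i^b\}~,\nonumber\\
\tr S^{(3)}_{ii}&\simeq\tfrac14g^2\,\Xi~,&
\Xi&=\{\dot J_i^a,\ddot J_i^a\}~.
\end{align}

In the following, $[x_1,\ldots,x_5]$ stands for
$x_1O_{11}+\ldots+x_5O_{15}$. The three brackets in $\Omega$ are
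\begin{gather}
\ve^{abc}\rho^c\{B_i^a,B_i^b\}=g^2[4,0,2,0,0]~,\nonumber\\
\ve^{abc}\rho^c\{B_i^a,E_i^b\}=-24g\,O_{16}~,\qquad
\ve^{abc}\rho^c\{E_i^a,E_i^b\}=48\,O_{17}~.
\end{gather}
With all indices contracted, the eight brackets in $\Xi$ are
\begin{align}
\{B,B[\dot u]\}&=2g^2\big[(u_i\times\dot u_i)\cdot\rho
+\ve_{ijk}(u_i\cdot\dot u_j)s_k\big]~,&
\{E,B[\dot u]\}&=8g\,\dot u_i\cdot E_i~,\nonumber\\
\{B,Q\}&=-4g\big[(u_i\cdot u_j)(u_i\cdot J_j)-3(u_i\cdot u_i)w\big]~,&
\{E,Q\}&=-4\,[1,-1,0,-1,1]~,\nonumber\\
\{B,Ku\}&=-4g\,[3,-3,0,-1,1]~,&\{E,Ku\}&=64\,O_{16}~,\nonumber\\
n^2\{B,J\}&=-8g\,O_{16}~,&n^2\{E,J\}&=0~.
\end{align}
The term $\dot u_i\cdot E_i$ is eliminated by
$\dot u_i\cdot E_i\simeq-u_i\cdot\dot E_i=g\,[2,-2,0,-1,1]-8c\,O_{16}$.

The terms quadratic in both $u_i$ and $J_i$ are reduced with (\ref{F4}):
\begin{align}
I_1&:=w^2=[-1,-1,-1,\tfrac12,\tfrac12]~,\nonumber\\
I_2&:=(u_i\cdot J_j)(u_j\cdot J_i)=[-1,-1,1,\tfrac12,\tfrac12]~,\nonumber\\
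I_3&:=(u_i\cdot u_j)(J_i\cdot J_j)=[0,-3,0,\tfrac12,\tfrac32]~,\nonumber\\
I_4&:=(u_i\cdot J_j)(u_i\cdot J_j)=[-3,0,0,\tfrac32,\tfrac12]~,\nonumber\\
I_5&:=(u_i\cdot u_i)(J_j\cdot J_j)=[0,0,0,\tfrac32,\tfrac32]~.
\end{align}
They occur in the combinations
\begin{gather}
w^{ab}w^{ab}=\tfrac12(I_2+I_3)~,\qquad \dot\rho^2=g^2(I_3-I_2)~,\nonumber\\
\tr U\circ U=11I_1-\tfrac32I_2+\tfrac32I_3+I_4+2I_5~.
\end{gather}
Moreover, $U_{ii}^{ab}=w\delta^{ab}+w^{ab}$ and
$K_{ii}^{ab}=6\rho^a\rho^b+(s^2-3\rho^2)\delta^{ab}$. With (\ref{F6}) one
finds
\begin{gather}
\tr U_{ii}K_{jj}=20\,O_{16}~,\qquad \tr U_{ij}K_{ij}=0~,\nonumber\\
\tr K_{ii}K_{jj}=168\,O_{17}~,\qquad \tr K_{ij}K_{ij}=96\,O_{17}~.
\end{gather}

Collecting these results, the multi-nucleon parts of the traces in
(\ref{nucL}) and (\ref{nucL01}) are
\begin{align}
\dot\rho^2&=g^2[1,-2,-1,0,1]~,\nonumber\\
\tr\hat\rho S^{(2)}_{ii}&\simeq-\tfrac14g^4[7,-6,-1,0,3]+24cg^3O_{16}
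-48c^2g^2O_{17}~,\nonumber\\
\tr\hat\rho Z&\simeq-\tfrac14g^2O_1+\tfrac12g^2O_5-\tfrac12gO_6+O_8~,
\nonumber\\
\tr S^{(1)}\circ S^{(1)}&=\tfrac18g^6[-25,-28,-25,20,21]-20cg^5O_{16}
+360c^2g^4O_{17}~,\nonumber\\
\tr V_iV_i&=\tfrac34g^4O_2-2g^3O_7+\tfrac32g^2(-3O_8+2O_9+O_{10})~,\nonumber\\
\tr Y\hat\rho^2&=-2O_3-O_8-O_9+O_{11}+O_{14}-gO_{16}~,\nonumber\\
\tr\hat\rho^2S^{(1)}_{ii}&=-3g^3O_{16}+36cg^2O_{17}~,\nonumber\\
\tr Y_N^2&=\tfrac18g^2[-3,-6,-1,2,3]~,\nonumber\\
\tr YS^{(1)}_{ii}&=\tfrac18g^4[5,2,7,-2,-1]-10cg^3O_{16}\nonumber\\
&\quad+cg^2(-3O_3+3O_4-6O_8+2O_{10}+6O_{11}-2O_{15})~,\nonumber\\
\tr S^{(3)}_{ii}&\simeq4cg^4[3,-3,0,-1,1]-128c^2g^3O_{16}~.
\label{traces}
\end{align}
Their insertion yields Table~\ref{tab}. The remaining terms of $L_0+L_1$ that
contain nucleon fields are bilinear and add up to (\ref{LpiN}).

\end{document}
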